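\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\NN}{{{}^\N\N}}
\newcommand{\Cantor}{{{}^\N\{0,1\}}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\w}{\omega}
\newcommand{\x}{\times}
\newcommand{\sbst}{\subseteq}
\newcommand{\spst}{\supseteq}
\newcommand{\sm}{\setminus}
\newcommand{\cl}{\overline}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\cat}{{}^\frown}
\newcommand{\one}{\mathbf{1}}
\newcommand{\free}{\operatorname{Free}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}

\title[Scales and box products]{Scales and box products of first countable compact spaces}
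\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Countable box products of compact metrizable spaces are paracompact if there is a scale,
and those of first countable compact spaces are paracompact if $\fd=\fc$.
We show that a scale is not enough in the first countable case:
It is consistent that $\fd=\aleph_1$, $\fc=\aleph_2$, and the countable box power of the
double arrow space is neither normal nor countably paracompact.
Thus the box product problem for first countable compact spaces is undecidable,
even when a positive answer is assumed for all compact spaces of weight at most $\aleph_1$.
The example rests on a closed discrete set of size $\fc$, which a scale pulls into
the closure of a set of size $\aleph_1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Box products}
All spaces we use as factors are nonempty and Hausdorff.
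The \emph{box product} $\square_nX_n$ of spaces $X_n$, $n\in\N$, is their Cartesian product,
with the topology generated by all sets $\prod_nU_n$ where each $U_n$ is open in $X_n$.
When all factors are equal to $X$, we write $\square X^\N$.
The \emph{box product problem} asks when these spaces are normal, or paracompact.
Its history is surveyed in \cite{vD80, Wil, RW}.

For $f,g\in\NN$, $f\le^*g$ means that $f(n)\le g(n)$ for almost all
(that is, all but finitely many) $n$.
The least sizes of an unbounded and of a dominating family in this order are $\fb$ and $\fd$,
and $\fc=2^{\aleph_0}$.
A \emph{scale} is a dominating family well-ordered by $\le^*$.
There is one exactly when $\fb=\fd$, and in particular when $\fd=\aleph_1$.

\subsection{Special factors}
Compactness of the factors does not suffice:
$\square(\{0,1\}^{\w_2})^\N$ is not normal \cite{vD77}.
The positive results need small factors and additional axioms.
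A countable box product of compact spaces is known to be paracompact in each of the following cases.
\be
\item The Continuum Hypothesis holds, and the factors are metrizable (Rudin \cite{Rud})
or just of weight at most $\fc$ (Kunen \cite{Kun}).
\item $\fb=\fd$, and the factors are metrizable (van Douwen \cite{vD80}).
\item $\fd=\aleph_1$, and the factors have weight at most $\aleph_1$ (Williams \cite{Wil}).
\item $\fd=\fc$, and the factors are first countable (Roitman \cite{RoiMore}).
\ee
By (3) and (4), $\fc\le\aleph_2$ is enough for metrizable factors.
Roitman also proved the conclusion of (4) in all finite support iterated ccc extensions whose length
has uncountable cofinality \cite{RoiExt}, and later derived it from her Model Hypothesis (see \cite{RW}).
Her principle $\Delta$, which follows from $\fb=\fd$, from $\fd=\fc$, and from the Model Hypothesis,
implies that $\square(\w+1)^\N$ is paracompact \cite{BG}.

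The work closest to ours is that of Barriga-Acosta, Brian, and Dow \cite{BBD}.
They proved that the Model Hypothesis can fail, for example in the side-by-side Sacks models, where $\Delta$ holds.
This shows that the known arguments for first countable factors cannot be carried out in ZFC,
but it does not produce a nonnormal product.
We know of no published model with a nonnormal countable box product of first countable compact spaces.

\subsection{Scales}
The results above leave the following problem.
\emph{Does the existence of a scale imply that countable box products of first countable compact spaces
are paracompact? Does $\fd=\aleph_1$, or $\fc\le\aleph_2$?}
We answer in the negative, with one model for all three hypotheses (Theorem~\ref{main}).
The factor is the \emph{double arrow space} $\A$, that is, $[0,1]\x\{0,1\}$ with the topology of the
lexicographic order. This space is compact, first countable, separable, and perfectly normal.
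In our model $\Delta$ holds, and countable box products of compact metrizable spaces are paracompact.
So the first countable case does not reduce to the metrizable one, about which we prove nothing new.

\begin{table}[!ht]
\begin{tabular}{l|ccccc}
compact factors & CH & $\fd=\fc$ & $\fd=\aleph_1$ & $\fb=\fd$ & $\fc\le\aleph_2$\\
\hline
metrizable      & yes & yes & yes & yes & yes\\
first countable & yes & yes & \textbf{no} & \textbf{no} & \textbf{no}
\end{tabular}
\medskip
\caption{Does the hypothesis imply paracompactness of countable box products?
The boldface entries are proved here.}
\end{table}

The plan resembles the construction by which Bartoszy\'nski and Tsaban \cite{BT},
building on \cite{BS}, refute the conjectures of Menger and Hurewicz.
They form a small set $Q$ by filling the missing entries of finite sequences with the top value $\infty$,
and adjoin to it a scale, or a similar unbounded family.
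This family is attracted to $Q$, so the union inherits covering properties from $Q$,
and loses them when $Q$ is removed.
The attraction is expressed by inequalities $g(n)<x(n)$, and these describe the box neighborhoods of
$(\infty,\infty,\dots)$.
Our example has a similar shape in the box topology, one cardinal higher.
Our set $Q$ has size $\aleph_1$, and is again formed by filling missing entries with the top value.
A scale brings $Q$ arbitrarily close to every point of a set $K$ of size $\fc$,
while $K$ alone is closed and discrete.

The forcing that adds $K$ combines side-by-side fusion (as in \cite{Bau}, but for Silver conditions)
with the usual countable approximations to a Kurepa tree \cite{Jech}.
The idea of confining generic reals to a specially built hierarchy of perfect sets is Jensen's \cite{Jen}.

\section{The nabla product}

For $x,y\in X^\N$, write $x=^*y$ if $x(n)=y(n)$ for almost all $n$.
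The \emph{nabla product} $\nabla X^\N$ is the quotient of $\square X^\N$ by this relation.
Let $\pi$ be the quotient map.
The saturation of an open box $\prod_nU_n$ is the open set
$\{y : y(n)\in U_n\mbox{ for almost all }n\}$.
Hence $\pi$ is open, the images of the open boxes form a base, and $\nabla X^\N$ is $T_1$.
For $U\sbst\square X^\N$, let
$$U^\sharp=\{z\in\nabla X^\N : \pi^{-1}(z)\sbst U\}.$$

\begin{lem}[Kunen \cite{Kun}]\label{kunen}
If $X$ is compact and $U\sbst\square X^\N$ is open, then $U^\sharp$ is open.
\end{lem}
\begin{proof}
Assume that $\pi(x)\in U^\sharp$. For each $m$, $U$ contains $X^m\x\{x\rest[m,\infty)\}$.
As $X^m$ is compact, there are open sets $V^m_n\ni x(n)$, $n\ge m$, with
$X^m\x\prod_{n\ge m}V^m_n\sbst U$.
Let $V_n=\bigcap_{m\le n}V^m_n$. Every $y$ with $y(n)\in V_n$ for almost all $n$ belongs to $U$.
Thus $\pi[\prod_nV_n]\sbst U^\sharp$.
\end{proof}

The counting arguments in (2) below are those of Jones \cite{Jon} and Fleissner \cite{Fle}.

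\begin{lem}\label{transfer}
Assume that $X$ is compact, $Q,K\sbst\nabla X^\N$, $|Q|\le\aleph_1$,
$K$ is closed and discrete, and $K\sbst\cl{Q}$.
\be
\item If $|K|>\aleph_1$, then $\square X^\N$ is not paracompact.
\item If $|K|\ge2^{\aleph_1}$, then $\square X^\N$ is neither normal nor countably paracompact.
\ee
\end{lem}
\begin{proof}
The preimages under $\pi$ of the pieces of any partition of $K$ form a discrete family of closed sets.
Also, if $W\sbst\nabla X^\N$ is open, then $K\cap W\sbst\cl{Q\cap W}$.

(1) Paracompact spaces are collectionwise normal. So if $\square X^\N$ is paracompact,
there are pairwise disjoint open sets $U_z\spst\pi^{-1}(z)$, $z\in K$.
The sets $U_z^\sharp$ are open and pairwise disjoint, and each of them meets $Q$. Thus $|K|\le\aleph_1$.

(2) Assume that $\square X^\N$ is normal. For $L\sbst K$, choose disjoint open sets
$U_L\spst\pi^{-1}[L]$ and $V_L\spst\pi^{-1}[K\sm L]$.
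Then $U_L^\sharp\spst L$ and $V_L^\sharp\spst K\sm L$ are open and disjoint, so
$L=K\cap\cl{Q\cap U_L^\sharp}$.
Hence $L\mapsto Q\cap U_L^\sharp$ is injective, and $2^{|K|}\le2^{\aleph_1}\le|K|$, a contradiction.

Next, assume that $\square X^\N$ is countably paracompact.
There are at most $2^{\aleph_1}$ sequences of subsets of $Q$.
List those which are locally finite in $\nabla X^\N$ as $(Q^z_m)_{m\in\N}$, $z\in K$, allowing repetitions.
For each $z\in K$ choose $m(z)$ with $z\notin\cl{Q^z_{m(z)}}$, and let
$F_m=\pi^{-1}[\{z\in K : m(z)=m\}]$.

The open cover by the complements of the sets $\bigcup_{j>m}F_j$ has a locally finite open refinement
$(W_m)_{m\in\N}$, with $W_m$ disjoint from $\bigcup_{j>m}F_j$.
The open sets $U_m=\bigcup_{j\ge m}W_j\spst F_m$ form a locally finite sequence.
So do the sets $U_m^\sharp$, since $\pi$ is open, and $\pi[W]$ can meet $U_m^\sharp$ only if $W$ meets $U_m$.
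Thus there is $z\in K$ such that $Q^z_m=Q\cap U_m^\sharp$ for all $m$.
But $z\in U_{m(z)}^\sharp$, and therefore $z\in\cl{Q^z_{m(z)}}$, a contradiction.
\end{proof}

\section{The double arrow case}

Let $S=\Cantor\x\{0,1\}$, with the topology of the lexicographic order.
Identifying $\Cantor$ with the middle thirds set makes $S$ a closed subspace of $\A$.
For distinct binary sequences $x,y$ of the same length, let $\delta(x,y)$ be the first place where they differ.
The sets
$$U_k(x,i)=\{(x,i)\}\cup\{(y,j)\in S : y\ne x,\ \delta(x,y)\ge k,\ y(\delta(x,y))=i\},\qquad k\in\N,$$
form a decreasing base of open neighborhoods of $(x,i)$.
Thus $(x,1)$ is approached only from the right, and $(x,0)$ only from the left.

For a partial or total function $c$ from $\N\x\N$ to $\{0,1\}$, the $n$th \emph{column} of $c$ is
$c_n=c(n,\cdot)$.
We write the points of $S^\N$ as pairs $(x,\epsilon)$, where $x:\N\x\N\to\{0,1\}$ and $\epsilon\in\Cantor$.
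The $n$th coordinate of this point is $(x_n,\epsilon(n))$. The sets
$$N(x,\epsilon,g)=\pi\Big[\prod_nU_{g(n)}(x_n,\epsilon(n))\Big],\qquad g\in\NN,$$
form a neighborhood base at $\pi(x,\epsilon)$, and they shrink as $g$ grows in the order $\le^*$.
In particular, a countable intersection of neighborhoods of a point of $\nabla S^\N$ is again a neighborhood of it.
Let $\one\in\Cantor$ be the sequence with constant value $1$.

A \emph{frame} is a partial function $c$ from $\N\x\N$ to $\{0,1\}$, each of whose columns is
undefined at infinitely many places. These places are called \emph{free}.
For partial or total $c$ and $d$, write
\begin{align*}
c\preceq d &\quad\mbox{if $c_n\sbst d_n$ for almost all $n$; and}\\
c\approx d &\quad\mbox{if $c_n=d_n$ for almost all $n$.}
\end{align*}
Both relations are transitive.

Fix functions $f_\alpha\in\NN$, $\alpha<\w_1$.
Fix also an almost disjoint family of $\aleph_1$ infinite subsets of $\N$,
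let $e^0_\alpha$, $\alpha<\w_1$, be their characteristic functions, and let $e^1_\alpha=1-e^0_\alpha$.
If $\alpha\ne\beta$, then $e^i_\alpha\ne^*e^j_\beta$ for all $i,j\in\{0,1\}$.

Given a frame $c$, $\alpha<\w_1$, and $i\in\{0,1\}$, define a frame $c^{\alpha,i}\spst c$ as follows.
For each $n$, let $k_n$ be the least free place of $c_n$ with $k_n\ge f_\alpha(n)$.
Put $0$ at the free places of $c_n$ below $k_n$, and put $e^i_\alpha(n)$ at $k_n$.
Thus the $n$th columns of $c^{\alpha,0}$ and $c^{\alpha,1}$ are defined on all of $[0,k_n]$,
agree below $k_n$, and differ at $k_n$.

A \emph{tree of frames} is a function $C$, defined on a set $T\sbst{}^{<\w_1}\{0,1\}$ closed under
initial segments, whose values are frames, such that:
\be
\item[(T1)] If $s\sbst t\in T$, then $C(s)\preceq C(t)$; and
\item[(T2)] If $t\cat i\in T$ and $t$ has length $\alpha$, then $C(t\cat i)=C(t)^{\alpha,i}$.
\ee
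A function $y:\N\x\N\to\{0,1\}$ \emph{follows} a sequence $b\in{}^{\w_1}\{0,1\}$ if
$b\rest\alpha\in T$ and $C(b\rest\alpha)\preceq y$ for all $\alpha<\w_1$.

\begin{thm}\label{tree}
Assume that $\{f_\alpha : \alpha<\w_1\}$ is a scale, $C$ is a tree of frames whose domain $T$
has size at most $\aleph_1$, $B\sbst{}^{\w_1}\{0,1\}$, and each $b\in B$ is followed by some $y^b$.
Let $K=\{\pi(y^b,\one) : b\in B\}\sbst\nabla S^\N$. Then:
\be
\item $|K|=|B|$,
\item $K\sbst\cl{Q}$ for a set $Q$ of size at most $\aleph_1$; and
\item $K$ is closed and discrete.
\ee
\end{thm}
\begin{proof}
We record what happens when two functions part ways in the tree.
Assume that $t$ has length $\alpha$, $t\cat0,t\cat1\in T$,
$C(t\cat(1-i))\preceq x$, and $C(t\cat i)\preceq y$. By (T2),
\begin{equation}\label{split}
\mbox{for almost all $n$,}\quad x_n\ne y_n\ \mbox{ and }\ y_n(\delta(x_n,y_n))=e^i_\alpha(n).
\end{equation}

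(1) If $a,b\in B$ are distinct, then \eqref{split} applies to $y^a$, $y^b$, and $t=b\rest\delta(a,b)$.
Thus $\pi(y^a,\one)\ne\pi(y^b,\one)$.

(2) For $t\in T$, let $q^t$ be the total function obtained by putting $1$ at all free places of $C(t)$.
Let $Q=\{\pi(q^t,\one) : t\in T\}$.

Let $b\in B$, $y=y^b$, and $g\in\NN$. Take $\alpha$ with $g\le^*f_\alpha$, and let $t=b\rest(\alpha+1)$.
For almost all $n$, $g(n)\le f_\alpha(n)$ and both $y_n$ and $q^t_n$ extend $C(t)_n$. Fix such an $n$.
If $q^t_n\ne y_n$, then $\delta(y_n,q^t_n)$ is a free place of $C(t)_n$.
By (T2) this place is larger than $f_\alpha(n)$, and $q^t_n$ has the value $1$ there.
So, whether or not $q^t_n=y_n$, we have $(q^t_n,1)\in U_{g(n)}(y_n,1)$.
Hence $\pi(q^t,\one)\in N(y,\one,g)$.

(3) As $\nabla S^\N$ is $T_1$, it suffices to find, for each point $z=\pi(x,\epsilon)$,
a neighborhood containing at most one point of $K$. Let
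$$T_x=\{t\in T : C(t)\preceq x\}.$$
By (T1), $T_x$ is closed under initial segments.
By \eqref{split}, applied with $y=x$, it never contains both $t\cat0$ and $t\cat1$.
Thus $T_x$ is a chain.

Let $t\in T\sm T_x$. For infinitely many $n$, there is a place $k$ where $C(t)_n$ is defined
and differs from $x_n$. Choose $g$ with $g(n)>k$ for these $n$, and let $W_t=N(x,\epsilon,g)$. Then
\begin{equation}\label{miss}
\pi(y^b,\one)\notin W_t\quad\mbox{for all $b\in B$ extending $t$.}
\end{equation}

\emph{Case 1: $T_x$ is countable.}
Let $R$ be the set of minimal elements of $T\sm T_x$.
An element of $R$ of successor length has the form $s\cat i$ with $s\in T_x$.
Any other element of $R$ is the union of its proper initial segments,
and is therefore an initial segment of $\bigcup T_x$. So $R$ is countable.
Every $b\in B$ extends an element of $R$.
By \eqref{miss}, $\bigcap_{t\in R}W_t$ is a neighborhood of $z$ disjoint from $K$.

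\emph{Case 2: $T_x$ is uncountable.}
Then $T_x=\{a\rest\alpha : \alpha<\w_1\}$ for some $a\in{}^{\w_1}\{0,1\}$.
Let $W=N(x,\epsilon,g)$ for an arbitrary $g$.
Assume that $b\in B\sm\{a\}$ and $\pi(y^b,\one)\in W$, and let $\alpha=\delta(a,b)$.
By \eqref{split}, for almost all $n$ we have $y^b_n\ne x_n$, and the value of $y^b_n$ at
$\delta(x_n,y^b_n)$ is $e_\alpha^{b(\alpha)}(n)$.
By the definition of $W$, this value is $\epsilon(n)$ for almost all $n$. Thus
$$\epsilon=^*e_\alpha^{b(\alpha)}.$$
This determines $\alpha$ from $\epsilon$.
Consequently, all such $b$ extend the same sequence $t=(a\rest\alpha)\cat(1-a(\alpha))$,
which lies in $T\sm T_x$.
By \eqref{miss}, $W\cap W_t$ contains no point $\pi(y^b,\one)$ with $b\ne a$.
If there is no such $b$, then $W$ already has this property.
\end{proof}

Case 2 is where the two-sided structure of $S$ is used.
Points of $K$ may come arbitrarily close to $x$, but those which leave the branch of $x$ at different levels
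come from different sides, and a point of $\nabla S^\N$ over $x$ looks toward one side only.

\section{The first countable problem}

By Lemma \ref{transfer} and Theorem \ref{tree}, we need a tree of frames with many followed branches,
in a model where the functions $f_\alpha$ still form a scale.

\begin{thm}\label{main}
Assume GCH, and let $\kappa\ge\aleph_2$ be regular.
There is a cardinal preserving forcing extension in which:
\be
\item $\fd=\aleph_1$ and $\fc=2^{\aleph_1}=\kappa$,
\item Every countable box product of compact spaces of weight at most $\aleph_1$ is paracompact; and
\item $\square S^\N$ and $\square\A^\N$ are neither normal nor countably paracompact.
\ee
\end{thm}
\begin{proof}
In the ground model $V$, fix a scale $\{f_\alpha : \alpha<\w_1\}$ and the sequences $e^i_\alpha$.
Let $\bbP$ consist of the tuples $p=(\alpha_p,C_p,u_p,t_p,d_p)$ such that:
\be
\item[(P1)] $\alpha_p<\w_1$, and $C_p$ is a tree of frames whose domain is a countable set of
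sequences of length at most $\alpha_p$,
\item[(P2)] $u_p$ is a nonempty countable subset of $\kappa$, and $t_p,d_p$ are functions on $u_p$; and
\item[(P3)] For $\xi\in u_p$, $t_p(\xi)$ is an element of the domain of $C_p$ of length $\alpha_p$,
and $d_p(\xi)$ is a frame with $d_p(\xi)\approx C_p(t_p(\xi))$.
\ee
A condition $q$ is stronger than $p$, written $q\le p$, if $C_q\spst C_p$, $u_q\spst u_p$, and for all $\xi\in u_p$,
$$t_q(\xi)\spst t_p(\xi)\quad\mbox{and}\quad d_q(\xi)\spst d_p(\xi).$$
The last inclusion is exact, with no exceptional columns. Let
$$\free(p)=\{(\xi,n,k) : \xi\in u_p\mbox{ and $k$ is a free place of }d_p(\xi)_n\}.$$
We use three operations on conditions.

\emph{Copying.} If $\eta\in\kappa\sm u_p$, then $p$ can be extended by adding $\eta$ to $u_p$
and assigning to it the pair $t_p(\xi),d_p(\xi)$, for any $\xi\in u_p$.

\emph{Finite changes.} If $F\sbst\free(p)$ is finite and $\sigma:F\to\{0,1\}$,
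let $p[\sigma]$ be obtained by entering the value $\sigma(\xi,n,k)$ at the place $(n,k)$ of $d_p(\xi)$,
for each $(\xi,n,k)\in F$. Then $p[\sigma]$ is a condition, and $p[\sigma]\le p$.
Erasing finitely many values from the frames $d_p(\xi)$ also yields a condition.
In both cases, (P3) survives because only finitely many columns are changed.

\emph{Raising.} Let $F\sbst\free(p)$ be finite, and let $i:u_p\to\{0,1\}$.
Set $\alpha_q=\alpha_p+1$, $u_q=u_p$, and $t_q(\xi)=t_p(\xi)\cat i(\xi)$.
Extend $C_p$ to the sequences $t_q(\xi)$ by (T2), obtaining $C_q$.
Let $d_q(\xi)_n=d_p(\xi)_n$ if $d_p(\xi)_n\ne C_p(t_p(\xi))_n$ or $F$ contains a triple $(\xi,n,k)$.
For each $\xi$, there are finitely many such $n$.
For all other $n$, let $d_q(\xi)_n=C_q(t_q(\xi))_n$.
Then $q$ is a condition, $q\le p$, and $F\sbst\free(q)$.

\begin{lem}\label{fusion}
Let $p\in\bbP$, and let $D_j$, $j\in\N$, be dense open subsets of $\bbP$.
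There are $q\le p$ and finite sets $F_j\sbst\free(q)$ such that $q[\sigma]\in D_j$
for all $j$ and all $\sigma:F_j\to\{0,1\}$.
\end{lem}
\begin{proof}
We construct conditions $p=p_0\ge p_1\ge\dots$ and finite sets $\emptyset=F_0\sbst F_1\sbst\dots$
with $F_j\sbst\free(p_j)$.
At step $j$ we treat one triple $(\xi,\eta,n)\in u_{p_j}\x u_{p_j}\x\N$.
As the sets $u_{p_j}$ are countable and increasing, we can arrange that, with $u=\bigcup_ju_{p_j}$,
each element of $u\x u\x\N$ is treated infinitely often.

Assume that $p_j$ and $F_j$ are given. List the functions from $F_j$ to $\{0,1\}$ as
$\sigma_0,\dots,\sigma_{m-1}$, and let $r_0=p_j$.
Given $r_l$ with $F_j\sbst\free(r_l)$, choose $s\le r_l[\sigma_l]$ in $D_j$,
and obtain $r_{l+1}$ from $s$ by erasing the values at the places in $F_j$.
Then $r_{l+1}\le r_l$, $F_j\sbst\free(r_{l+1})$, and $r_{l+1}[\sigma_l]=s$.

Let $(\xi,\eta,n)$ be the triple treated at this step.
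Obtain $p_{j+1}$ by raising $r_m$, keeping $F_j$ free, and with $i(\xi)\ne i(\eta)$ if $\xi\ne\eta$.
For each $l<m$ we have $p_{j+1}[\sigma_l]\le r_{l+1}[\sigma_l]$. As $D_j$ is open,
\begin{equation}\label{decide}
p_{j+1}[\sigma]\in D_j\quad\mbox{for all }\sigma:F_j\to\{0,1\}.
\end{equation}
Obtain $F_{j+1}$ by adding to $F_j$ a new triple of the form $(\xi,n,k)$ from $\free(p_{j+1})$.

We now define $q$. Let $\alpha_q=\sup_j\alpha_{p_j}$. This is a limit ordinal, larger than each $\alpha_{p_j}$.
Let $u_q=u$, and for $\xi\in u$ let
$$t_q(\xi)=\bigcup_jt_{p_j}(\xi),\qquad d_q(\xi)=\bigcup_jd_{p_j}(\xi),$$
the unions being taken over those $j$ with $\xi\in u_{p_j}$.
The places in $\bigcup_jF_j$ never receive a value, and each column of $d_q(\xi)$ contains infinitely many of them.
Thus $d_q(\xi)$ is a frame.

The sequences $t_q(\xi)$ have length $\alpha_q$, so they are not in the domain of any $C_{p_j}$.
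They are pairwise distinct, since every pair was treated.
We may therefore define $C_q$ by extending $\bigcup_jC_{p_j}$ with
$$C_q(t_q(\xi))=d_q(\xi),\qquad\xi\in u.$$
If $s$ is a proper initial segment of $t_q(\xi)$, then $s\sbst t_{p_j}(\xi)$ for some $j$.
Thus $s$ is in the domain of $C_q$, and
$$C_q(s)\preceq C_{p_j}(t_{p_j}(\xi))\approx d_{p_j}(\xi)\sbst d_q(\xi).$$
This gives (T1). There are no new instances of (T2), as $\alpha_q$ is a limit ordinal.
So $q$ is a condition, and $q\le p_j$ for all $j$.
Finally, $F_j\sbst\free(q)$, and $q[\sigma]\le p_{j+1}[\sigma]$ for each $\sigma:F_j\to\{0,1\}$.
By \eqref{decide}, $q[\sigma]\in D_j$.
\end{proof}

\begin{lem}\label{bound}
Forcing with $\bbP$ preserves $\aleph_1$, and $\{f_\alpha : \alpha<\w_1\}$ remains a scale.
\end{lem}
\begin{proof}
Assume that $p$ forces that $\dot h$ is a function from $\N$ to the ordinals.
Let $D_j$ consist of the conditions which decide $\dot h(j)$ or are incompatible with $p$,
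and take $q$ and $F_j$ as in Lemma \ref{fusion}.
Any $q'\le q$ has an extension below some $q[\sigma]$, $\sigma:F_j\to\{0,1\}$,
obtained by filling those places of $F_j$ which are still free in $q'$.
Thus $q$ forces that $\dot h(j)$ is one of the finitely many values decided by the conditions $q[\sigma]$.

It follows that no function from $\N$ to $\w_1^V$ in the extension is cofinal.
It also follows that each element of $\NN$ in the extension is bounded by one from $V$, and hence by some $f_\alpha$.
\end{proof}

\begin{lem}\label{cc}
$\bbP$ satisfies the $\aleph_2$-chain condition, and forces that $2^{\aleph_1}\le\kappa$.
\end{lem}
\begin{proof}
By the Continuum Hypothesis, there are $\aleph_1$ frames, $\aleph_1$ countable binary sequences,
and $\aleph_1$ possible pairs $(\alpha_p,C_p)$.
Given $\aleph_2$ conditions, we may thus assume that they share this pair.
By the $\Delta$-system lemma, we may assume that the sets $u_p$ form a $\Delta$-system with root $u$.
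There are $\aleph_1$ possibilities for $(t_p\rest u,d_p\rest u)$, so two of our conditions, $p$ and $q$, agree on it.
Then
$$(\alpha_p,\ C_p,\ u_p\cup u_q,\ t_p\cup t_q,\ d_p\cup d_q)$$
extends both.

In $V$ we have $|\bbP|=\kappa=\kappa^{\aleph_1}$.
By the chain condition, there are at most $\kappa$ nice names for subsets of $\w_1$.
\end{proof}

By Lemmas \ref{bound} and \ref{cc}, all cardinals are preserved.
We claim that for each $\gamma<\w_1$, the open set $E_\gamma=\{p : \alpha_p\ge\gamma\}$ is dense.
Proceed by induction on $\gamma$. At successors, use raising.
If $\gamma=\sup_j\gamma_j$ with each $\gamma_j<\gamma$, apply Lemma \ref{fusion} to the sets $E_{\gamma_j}$.
As $\alpha_q=\alpha_{q[\sigma]}$, the resulting condition $q$ is in $E_\gamma$.

Let $G\sbst\bbP$ be generic over $V$. In $V[G]$, define
$$C=\bigcup_{p\in G}C_p,\qquad b^\xi=\bigcup_{p\in G,\ \xi\in u_p}t_p(\xi),\qquad
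y^\xi=\bigcup_{p\in G,\ \xi\in u_p}d_p(\xi)\qquad(\xi<\kappa).$$
Then $C$ is a tree of frames. Its domain consists of countable sequences from $V$, so it has size at most $\aleph_1$.
By copying and the density of the sets $E_\gamma$, each $b^\xi$ has length $\w_1$.
By finite changes, each $y^\xi$ is total.
By raising, the sequences $b^\xi$ are pairwise distinct.
Given $\xi<\kappa$ and $\alpha<\w_1$, take $p\in G$ with $\xi\in u_p$ and $\alpha_p\ge\alpha$. Then
$$C(b^\xi\rest\alpha)\preceq C(t_p(\xi))\approx d_p(\xi)\sbst y^\xi.$$
Thus $y^\xi$ follows $b^\xi$.

By Lemma \ref{bound}, Theorem \ref{tree} applies in $V[G]$, and provides sets $K$ and $Q$ with $|K|=\kappa$.
In particular, $\fc\ge\kappa$. Together with Lemmas \ref{bound} and \ref{cc}, this proves (1).
Item (2) follows from $\fd=\aleph_1$, by the theorem of Williams quoted in the introduction.
As $|K|=2^{\aleph_1}$, Lemma \ref{transfer} shows that $\square S^\N$ is neither normal nor countably paracompact.
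Both properties pass to closed subspaces, and $\square S^\N$ is closed in $\square\A^\N$.
This proves (3), and Theorem \ref{main} follows.
\end{proof}

\begin{cor}
Each of the following statements is independent of the theory ZFC $+$ $\fd=\aleph_1$ $+$ $\fc=\aleph_2$:
\be
\item $\square\A^\N$ is normal.
\item Every countable box product of first countable compact spaces is paracompact.
\ee
\end{cor}
\begin{proof}
Both fail in the model of Theorem \ref{main} with $\kappa=\aleph_2$.
On the other hand, add $\aleph_1$ Hechler reals, by a finite support iteration, to a model of $\fc=\aleph_2$.
Then $\fd=\aleph_1$ and $\fc=\aleph_2$, and (2) holds by Roitman's theorem on iterated ccc extensions \cite{RoiExt}.
Clearly, (2) implies (1).
\end{proof}

For $\kappa=\aleph_2$ the parameters of the example are the least possible.
There is no first countable example when $\fc=\aleph_1$, and when $\fd=\aleph_1$ there is no compact example
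of weight less than $\aleph_2$, which is here the weight of $\A$.

For the next corollary, recall that a \emph{Rosenthal compactum} is a pointwise compact set of
functions of the first Baire class on a Polish space.
Todor\v{c}evi\'c \cite{Tod} proved that a nonmetrizable Rosenthal compactum contains
an uncountable discrete subspace or a copy of the double arrow space.

\begin{cor}
In the model of Theorem \ref{main}:
\be
\item If infinitely many of the spaces $X_n$ contain a copy of $S$, then $\square_nX_n$ is neither normal
nor countably paracompact. This applies to the box powers of the lexicographic square and of the Helly space.
\item A Rosenthal compactum with no uncountable discrete subspace has a normal countable box power if, and only if,
it is metrizable.
\ee
\end{cor}
\begin{proof}
(1) A copy of $S$ in $X_n$ is closed. Fixing one point in each of the remaining factors,
we obtain a closed copy of $\square S^\N$.
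The top and bottom edges of the lexicographic square form a copy of $\A$,
and so do the $\{0,1\}$-valued elements of the Helly space.

(2) For nonmetrizable spaces, use (1) and Todor\v{c}evi\'c's theorem.
For metrizable ones, use Theorem \ref{main}(2).
\end{proof}

\begin{rem}
The hypotheses of Theorem \ref{tree} remain true in every further extension which preserves
$\aleph_1$ and adds no unbounded real.
If $\aleph_2$ is preserved as well, then $\square\A^\N$ is still not paracompact, by Lemma \ref{transfer}(1).
For example, any number of random reals may be added.
\end{rem}

\begin{prob}
~\be
\item Is $\square\A^\N$ normal in the Sacks model, or after adding $\aleph_2$ random reals to a model of
the Continuum Hypothesis?
\item Is it consistent that $\aleph_1<\fb=\fd$ and $\square\A^\N$ is not normal?
\ee
\end{prob}

\end{document}
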